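\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oMgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{Separating nodes and a strengthening of Theorem $\star$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clader, Grushevsky, Janda, and Zakharov used the double ramification cycle relations to move any tautological class of dimension $j$ on $\oMgn$ onto curves with at least $2g-2+n-j$ rational components. We show that the same relations move it onto a much smaller locus. For $g\geq 2$, the curves can be required to have at least $g-1+n-2j$ separating nodes as well, and to arise from curves of type $(g',n')$ with $g'+n'\leq 3j+1$ by attaching trivalent trees and genus-one tails. The last bound is optimal. It yields vanishing and socle theorems for a family of partial compactifications, with the socle evaluated by Witten's $3$-spin class.
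\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^*(\oMgn)$ is spanned by the classes $\xi_{\Ga*}(\gamma)$, where $\Ga$ is a stable graph, $\xi_\Ga$ is its gluing map, and $\gamma=\prod_v\gamma_v$ is a product of monomials in the $\psi$- and $\kappa$-classes of the vertices. We call such a class a \emph{$\star$-stratum} if
\[\deg\gamma_v\leq\max(g(v)-1,0)\quad\text{for every vertex }v.\]
Throughout, $d$ denotes codimension and $j=3g-3+n-d$ denotes dimension, and we write $R_j=R^d$.

Looijenga \cite{Lo} and Ionel \cite{Io} proved that tautological classes of positive codimension $d\geq g$ vanish on the locus of smooth curves. Theorem~$\star$ of Graber and Vakil \cite{GV} places them on curves with at least $d-g+1$ rational components, and Faber and Pandharipande \cite{FP} showed that the representative can be taken tautological. Pixton's double ramification cycle relations, proved in \cite{CJ}, make this effective:

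\begin{theorem}[{Clader--Grushevsky--Janda--Zakharov \cite[Theorem 5 and Section 3.5]{CGJZ}}]\label{thm:old}
The double ramification cycle relations give an algorithm that writes any tautological class on $\oMgn$ as a linear combination of $\star$-strata. A $\star$-stratum of codimension $d$ has at least $d-g+1$ rational vertices.
\end{theorem}

Theorem~\ref{thm:old} does not say how the rational components are arranged. Even in dimension zero, its conclusion allows curves without a single separating node. Our main theorem controls the arrangement.

A \emph{genus-one tail} of a stable graph is a vertex of genus one and valence one, or a trivalent rational vertex with a loop. A \emph{leaf} is a leg or a genus-one tail. A \emph{twig} is a single leaf, or a rooted tree of trivalent rational vertices all of whose branches end in leaves. We write $\tilde g=\sum_v g(v)$ for the geometric genus of $\Ga$.

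\begin{theorem}\label{thm:main}
Let $g+n\geq 3$. The double ramification cycle relations give an algorithm that writes any class in $R_j(\oMgn)$ as a linear combination of $\star$-strata whose graphs $\Ga$ have all of the following properties, where $k=j-\tilde g\leq j$.
\begin{enumerate}
\item $\Ga$ has at least $2g-2+n-j$ rational vertices.
\item If $g\geq 2$, then $\Ga$ has at least $g-1+n-2k$ separating edges.
\item If $k=0$, then $\Ga$ is a tree of trivalent rational vertices ending in $g+n$ leaves. Otherwise $\Ga$ is obtained by attaching twigs to the legs of a stable graph of type $(g',n')$ with
\[g'\leq 2k+1\quad\text{and}\quad g'+n'\leq 3k+1.\]
\end{enumerate}
\end{theorem}

Part (1) is Theorem~\ref{thm:old}. Parts (2) and (3) show that in high codimension many boundary divisors are not needed. Let $\De_{h,I}$ be the divisor of curves with a node that cuts off a subcurve of genus $h$ carrying the markings in $I$. We call it \emph{small} if $h+\#I=2$.

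\begin{corollary}\label{cor:support}
Let $g\geq 2$ and $g+n\geq 4$. Every tautological class of codimension $d$ on $\oMgn$ has an explicit tautological expression supported on
\begin{enumerate}
\item the separating divisors, if $2d>5g-5+n$;
\item the single divisor $\De_{1,\emptyset}$, if $2d>5g-5+2n$;
\item the small divisors, if $3d>8g-8+2n$.
\end{enumerate}
\end{corollary}

Indeed, the three inequalities read $g-1+n>2j$, $g>2j+1$, and $g+n>3j+1$, and a twig with at least two leaves lies on a small divisor.

Theorem~$\star$ implies the vanishing and socle statements for curves with rational tails and for curves of compact type \cite[Section 5]{GV}, and Cavalieri and Yang \cite{CY} treated curves of bounded torus rank. Theorem~\ref{thm:main} has consequences of the same kind. For $0\leq t\leq g$, let $U^t_{g,n}\subset\oMgn$ be the open set of curves that have $h^1(\Ga)\leq t$ and lie on no small divisor. Let $W_{g,n}$ denote Witten's $3$-spin class.

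\begin{theorem}\label{thm:socle}
Let $g+n\geq 4$. Then
\[R_j(U^t_{g,n})=0\quad\text{for}\quad j<g-t+\frac{g-1+n}{3}.\]
If $j=g-t+(g-1+n)/3$ is an integer, then integration against $\lambda_{g-t}W_{g,n}(1,\ldots,1)$ is an isomorphism $R_j(U^t_{g,n})\to\QQ$.
\end{theorem}

Taking $t=g$, we see that Corollary~\ref{cor:support}(3) is sharp whenever $g+n\equiv 1\pmod 3$. Hence the bound $3k+1$ in Theorem~\ref{thm:main} cannot be lowered, in any genus. For separating nodes we obtain the optimal dependence on $n$.

\begin{proposition}\label{prop:lower}
Let $g\geq 2$. The locus of curves without separating nodes carries a nonzero tautological class of codimension $\lfloor(3g-7+n)/2\rfloor$ if $n\geq 5g+7$, and one of codimension $2g-4+n$ if $n\leq 2$.
\end{proposition}

Thus, for fixed $g$, the top degree of the tautological ring of this locus is $n/2+O(1)$. We have not determined the optimal dependence on $g$. For $n=0$, our results place the top degree between $2g-4$ and $(5g-5)/2$.

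Several earlier results are related to ours. The boundary expressions of $\psi$-monomials were refined in \cite{CJWZ,JW}. Expressions involving only separating nodes were found for $\psi_1^d$ with $d\geq 2g$ by Liu and Pandharipande \cite{LP}, and Buryak and Shadrin \cite{BS} studied tree relations for other $\psi$-monomials. These results can apply in lower codimension than Corollary~\ref{cor:support}(1), but they concern those particular classes. Generators in fixed dimension were studied in \cite[Section 5.11]{GV} and, for homology, in \cite{To,CLP}. Rearranging trivalent trees is the standard device in proofs of socle statements, and our count of genus-one tails resembles the count of loops in \cite{HV}. The new step is Lemma~\ref{le:main}, which removes trivalent vertices from the cycles of a graph.

In Section~\ref{sec:relations} we set up the relations that we use. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and Theorem~\ref{thm:socle} and Proposition~\ref{prop:lower} in Section~\ref{sec:sharp}. Section~\ref{sec:example} contains an example. We work over $\mathbb C$, in Chow groups with rational coefficients. The tautological groups of an open subset are defined by restriction.

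\section{Strata classes and the genus-zero relation}\label{sec:relations}

\subsection{Numerical invariants}
We will modify $\star$-strata only at rational vertices, which are undecorated. We therefore abbreviate $\xi_{\Ga*}(\gamma)$ to $[\Ga]$, without dividing by automorphisms. For a vertex $v$ of valence $n(v)$, set
\[k(v)=2g(v)-3+n(v)-\deg\gamma_v,\qquad \ep(v)=g(v)-2+n(v)-2k(v).\]
Summing over the vertices gives
\begin{equation}\label{eq:sums}
\sum_v k(v)=j-\tilde g=k,\qquad \sum_v\ep(v)=g+h^1(\Ga)-2+n-2k.
\end{equation}
A rational vertex has $k(v)=n(v)-3$ and $\ep(v)=4-n(v)$. At a vertex of positive genus, the definition of a $\star$-stratum gives
\begin{equation}\label{eq:positive}
k(v)\geq g(v)-2+n(v),
\end{equation}
so $\ep(v)\leq -1$ if $n(v)\geq 2$.

\subsection{The genus-zero relation}
On $\oM_{0,4}$, the double ramification cycle relation of degree one is
\[\sum_{i=1}^4a_i^2\psi_i=(a_1+a_2)^2\De_{0,\{1,2\}}+(a_1+a_3)^2\De_{0,\{1,3\}}+(a_2+a_3)^2\De_{0,\{2,3\}},\]
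where $a_4=-a_1-a_2-a_3$. The coefficients of $a_1a_2$ and $a_1a_3$ give $\De_{0,\{1,2\}}=\psi_4=\De_{0,\{1,3\}}$. Pulling back and gluing, we obtain the WDVV relation: for distinct half-edges $a,b,c,e$ at a rational vertex $v$ of $\Ga$,
\begin{equation}\label{eq:WDVV}
\sum_{a,b\in S,\ c,e\notin S}[\Ga_S]=\sum_{a,c\in S,\ b,e\notin S}[\Ga_S].
\end{equation}
Here $\Ga_S$ is obtained by splitting $v$ into two vertices joined by an edge, one of which receives the set $S$ of half-edges. All terms have the same $h^1$ and the same $k$, and they are $\star$-strata if $[\Ga]$ is.

By the four-valent case of \eqref{eq:WDVV}, a tree of trivalent rational vertices may be replaced by any other with the same outgoing half-edges. We call this \emph{rearranging} the tree.

\subsection{Ear decompositions}
We recall a classical notion from graph theory \cite{Ro}. Let $\Ga$ have no separating edge, and let $h=h^1(\Ga)\geq 1$. An \emph{ear decomposition} is a sequence of subgraphs $\Ga_1\subset\cdots\subset\Ga_h=\Ga$, with legs ignored, of the following form. The first ear is a cycle $\Ga_1$. For $i\geq 2$, the graph $\Ga_i$ is obtained from $\Ga_{i-1}$ by adding the $i$-th ear, a path whose endpoints lie in $\Ga_{i-1}$ and whose other vertices are new. The two endpoints may coincide.

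Every initial segment $\Ga_1\subset\cdots\subset\Ga_i$ extends to an ear decomposition. Indeed, an unused edge meeting $\Ga_i$ lies on a cycle, which we can follow until it returns to $\Ga_i$.

The \emph{inner vertices} of an ear are those that belong to no earlier ear. Its \emph{spokes} are the half-edges at inner vertices, including legs, that do not lie on the ear. The \emph{complexity} of the decomposition is
\[(s_1,\ldots,s_h,\tau),\]
where $s_i$ is the number of spokes of the $i$-th ear and $\tau$ is the number of trivalent rational vertices of $\Ga$. We order complexities lexicographically.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Creating a separating edge}

\begin{lemma}\label{le:main}
Let $[\Ga]$ be a $\star$-stratum of type $(g,n)\neq(1,1)$ such that $\Ga$ has no separating edge and $h^1(\Ga)\geq 1$. If $2k<g+n-1$, then the relations \eqref{eq:WDVV} express $[\Ga]$ as a linear combination of $\star$-strata with a separating edge.
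\end{lemma}

\begin{proof}
Choose an ear decomposition of $\Ga$. Among the $\star$-strata with the same $g$, $n$, $k$, and $h=h^1(\Ga)$, call \emph{negligible} those that have a separating edge or admit an ear decomposition of smaller complexity. Write $\equiv$ for congruence modulo negligible strata. By induction on the complexity, it suffices to show that $[\Ga]\equiv 0$.

Consider two rational inner vertices that are adjacent along the $i$-th ear, and let $K$ be the union of their sets of spokes. For a decomposition $K=I\sqcup J$ into nonempty sets, let $[I,J]$ be the stratum in which the first vertex has spokes $I$ and the second has spokes $J$. It inherits an ear decomposition with the same $s_1,\ldots,s_h$.

Contract the edge of the ear between the two vertices, and let $p$ and $q$ be the half-edges of the merged vertex that lie on the ear. For distinct $x,y\in K$, apply \eqref{eq:WDVV} with $(a,b,c,e)=(p,x,q,y)$. In every term on the right, $p$ and $q$ stay on one vertex, and at least two spokes move to the other. The first $i-1$ ears are then unchanged, while the $i$-th has fewer spokes. Such a term either has a separating edge, or these $i$ ears extend to a decomposition of smaller complexity. Hence
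\begin{equation}\label{eq:comm}
\sum_{x\in I,\ y\in J}[I,J]\equiv 0.
\end{equation}
This is a variant of the commutativity equation of Losev and Manin \cite{LM}.

Suppose that one of the two vertices is trivalent. Then the terms of \eqref{eq:comm} with $\#I,\#J\geq 2$ have smaller $\tau$, and are negligible. We are left with
\begin{align}
[\{x\},\{y\}]&\equiv 0&&\text{if }\#K=2,\label{eq:kill}\\
[\{x\},K\setminus\{x\}]&\equiv-[K\setminus\{y\},\{y\}]&&\text{if }\#K\geq 3.\label{eq:slide}
\end{align}
The two sides of \eqref{eq:slide} have the same complexity, so these congruences can be applied repeatedly.

\begin{claim}\label{cl:run}
If a sequence of consecutive rational inner vertices of an ear contains two trivalent vertices, then $[\Ga]\equiv 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:run}]
Choose two of them with no other trivalent vertex in between. Use \eqref{eq:slide} to move one next to the other, and apply \eqref{eq:kill}.
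\end{proof}

\begin{claim}\label{cl:cycle}
If the first ear consists of one trivalent rational vertex and $m$ four-valent rational vertices, then $[\Ga]\equiv 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cycle}]
If $m=0$, the trivalent vertex has a loop, and its third half-edge is a leg or part of a separating edge. Both cases are excluded by our hypotheses, so $m\geq 1$.

For an ordering $w=(w_0,\ldots,w_{2m})$ of the spokes and $0\leq r\leq m$, let $C_r(w)$ be the stratum whose sets of spokes, read around the cycle, are
\[\{w_0,w_1\},\ldots,\{w_{2r-2},w_{2r-1}\},\ \{w_{2r}\},\ \{w_{2r+1},w_{2r+2}\},\ldots,\{w_{2m-1},w_{2m}\}.\]
By \eqref{eq:slide}, we have $C_r(w)\equiv-C_{r+1}(w)$ for $r<m$. Applying \eqref{eq:slide} twice also gives
\[[\{x\},\{y,z\}]\equiv-[\{x,z\},\{y\}]\equiv[\{z\},\{x,y\}].\]
Thus $C_r(w)$, and with it $C_0(w)$, is symmetric in $w_{2r},w_{2r+1},w_{2r+2}$ modulo negligible strata. These permutations generate the full symmetric group, so the congruence class of $C_0(w)$ does not depend on $w$.

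Reading the cycle from its second vertex shows that $C_1(w)=C_0(w')$ for another ordering $w'$. Therefore $C_0(w)\equiv-C_1(w)\equiv-C_0(w)$, and $C_0(w)\equiv 0$.
\end{proof}

Suppose that neither claim applies. Recall that $\ep(v)=1$ at a trivalent rational vertex, that $\ep(v)=0$ at a four-valent rational vertex, and that $\ep(v)\leq-1$ at every other vertex of $\Ga$.

An ear with $u$ inner vertices of positive genus has at most $u+1$ maximal sequences of consecutive rational inner vertices. It thus has at most $u+1$ trivalent rational inner vertices, and the sum of $\ep$ over its inner vertices is at most $1$.

For the first ear the sum is at most $0$. If $u\geq 1$, this is because a cycle has at most $u$ such sequences. If $u=0$, a sum equal to $1$ is exactly the situation of Claim~\ref{cl:cycle}.

Every vertex is an inner vertex of exactly one ear, so $\sum_v\ep(v)\leq h-1$. By \eqref{eq:sums}, this means that $2k\geq g+n-1$, contrary to our assumption.
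\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:old}, we may start with a $\star$-stratum $[\Ga]$. All strata produced below are again $\star$-strata, so (1) holds throughout.

Cutting all separating edges divides $\Ga$ into connected \emph{blocks}. Each block $B$ is itself a $\star$-stratum, with invariants $g_B$, $n_B$, and $k_B$. Since the blocks form a tree,
\[\sum_Bg_B=g,\qquad\sum_B(n_B-2)=n-2,\qquad\sum_Bk_B=k.\]
Whenever Lemma~\ref{le:main} applies to a block, we use it to rewrite that block. This increases the number of separating edges in every term, so the process stops.

Blocks of type $(0,3)$ will be called \emph{forks}. Blocks of type $(1,1)$ are the genus-one tails. Both kinds have $k_B=0$. Call all other blocks \emph{large}. After the process has stopped, a large block of positive genus satisfies
\begin{equation}\label{eq:two}
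g_B+n_B-1\leq 2k_B.
\end{equation}
If $h^1(B)\geq 1$, this holds because the lemma no longer applies. Otherwise $B$ is a single vertex with $g_B+n_B\geq 3$, and it follows from \eqref{eq:positive}. A large block of genus zero is a single vertex with $n_B\geq 4$ and $k_B=n_B-3$. Hence every large block has $k_B\geq 1$ and
\begin{equation}\label{eq:three}
g_B+n_B-1\leq 3k_B,
\end{equation}
with equality only for blocks of type $(0,4)$.

To prove (2), let $f$ be the number of forks and $\ell$ the number of large blocks of positive genus. The quantity $g_B+n_B-2-2k_B$ equals $1$ for a fork, is at most $-1$ for the blocks in \eqref{eq:two}, and is at most $0$ otherwise. Summing gives
\[g+n-2-2k\leq f-\ell.\]
The number of separating edges is one less than the number of blocks. If $\ell\geq 1$, it is at least $f\geq g-1+n-2k$. If $\ell=0$, there are $g\geq 2$ genus-one tails, so it is at least $f+1\geq g-1+n-2k$.

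We turn to (3). If $k=0$, there are no large blocks, and $\Ga$ has the stated form. Suppose that $k\geq 1$. Rearrange each maximal connected tree of forks so that all the leaves adjacent to it form a single twig. This does not affect (1) or (2). Replace each of these twigs, and each leaf attached directly to a large block, by a leg. We obtain a stable graph of some type $(g',n')$, where $g'$ is the sum of the genera of the large blocks.

If $\Ga$ is a single block, then \eqref{eq:two} gives $g'\leq 2k+1$. Otherwise every $n_B$ is positive, and it gives $g'\leq 2k$.

To bound $n'$, root the tree of blocks at a large block. The root has $n_B$ outward half-edges, and every other large block has $n_B-1$. Each of them leads to a leaf, to a maximal tree of forks, or directly to another large block, and so accounts for at most one of the $n'$ legs. Every leg is accounted for in this way. Therefore
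\begin{equation}\label{eq:count}
g'+n'-1\leq\sum_{B\text{ large}}(g_B+n_B-1)\leq 3k.
\end{equation}

Each step above is an explicit application of \eqref{eq:WDVV}, which we derived from a double ramification cycle relation. The proof is thus an algorithm of the required kind.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

We will use the following observation. Suppose that the complement of an open set $U\subset\oMgn$ is a union of images of gluing maps, and that a cohomology class $Q$ pulls back to zero under each of them. By excision and the projection formula, integration against $Q$ is then well defined on the Chow groups of $U$.

\subsection{Witten's class and the socle}
We recall the properties of the $3$-spin class from the introduction of \cite{PPZ}. The classes $W_{g,n}(a_1,\ldots,a_n)$, with $a_i\in\{0,1\}$, form a cohomological field theory in which the indices on the two halves of an edge add up to $1$. The complex degree of $W_{g,n}(a_1,\ldots,a_n)$ is $(g-1+\sum a_i)/3$, and the class is zero if this is not an integer. Moreover,
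\[W_{0,3}(1,0,0)=1,\qquad\int_{\oM_{0,4}}W_{0,4}(1,1,1,1)=\frac13.\]

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
Consider a stratum produced by the proof of Theorem~\ref{thm:main} that meets $U^t_{g,n}$. It has $\tilde g\geq g-t$, so $k\leq j-g+t$. Since $g+n\geq 4$, a fork adjacent to two leaves would put it on a small divisor. Hence $k\geq 1$ and every twig is a single leaf, so $g'+n'=g+n$. By \eqref{eq:count},
\[g-1+n\leq 3k\leq 3(j-g+t).\]
This proves the vanishing.

Now suppose that equality holds. Then all large blocks are four-valent rational vertices, and there are $g$ genus-one tails, exactly $t$ of which have a loop. Label the $g+n$ leaves, using the same set of labels for each kind of leaf in all strata. Since equality holds in \eqref{eq:count}, deleting the $k$ four-valent vertices leaves $g+n$ pieces, each containing exactly one leaf. We identify a four-valent vertex with the set of leaves of its four adjacent pieces. Since trivalent trees can be rearranged, the class depends only on these $k$ sets.

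\begin{claim}\label{cl:move}
Let $F$ and $F'$ be two such sets sharing a leaf $x$, and let $y\in F\setminus\{x\}$. Replacing $x$ by $y$ in $F'$ does not change the class on $U^t_{g,n}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:move}]
Rearrange the piece containing $x$ so that one fork is adjacent to both $F$ and $F'$. Contract its edge to $F$. At the resulting five-valent vertex, let $a$, $b$, $c$, and $e$ be the half-edges leading, respectively, to $x$, to $F'$, to a third leaf of $F$, and to $y$. Relation \eqref{eq:WDVV} reads
\[[\Ga_{\{a,b\}}]+[\Ga_{\{c,e\}}]=[\Ga_{\{a,c\}}]+[\Ga_{\{b,e\}}].\]
The second and third graphs each contain a tree of forks adjacent to two leaves. After rearranging, they lie on a small divisor. The first and last terms are the two classes in the claim.
\end{proof}

Fix a leaf $o$. If some set does not contain $o$, then by connectedness one such set shares a leaf with a set containing $o$. Claim~\ref{cl:move} then increases the number of sets containing $o$. We may therefore assume that all of them do, so that the stratum is described by a partition of the other leaves into triples. Three further applications of the claim exchange any two leaves in different triples:
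\[(oxyz,\ ouvw)\sim(oxyz,\ xuvw)\sim(ouyz,\ xuvw)\sim(ouyz,\ oxvw).\]
All our strata thus have the same class on $U^t_{g,n}$, and $\dim R_j(U^t_{g,n})\leq 1$.

Let $Q=\lambda_{g-t}W_{g,n}(1,\ldots,1)$. On a stratum with $h^1>t$, the Hodge bundle is an extension of a bundle with trivial Chern classes by a bundle of rank $\tilde g<g-t$, so $\lambda_{g-t}$ vanishes. On a small divisor, the factor of Witten's class on the side with $h+\#I=2$ would have degree $1/3$ or $2/3$, so it vanishes too. Hence $Q$ defines a linear form on $R_j(U^t_{g,n})$.

Finally, we evaluate $Q$ on one of the strata above. By the gluing axiom, Witten's class contributes a factor of $2$ on each genus-one tail and puts the index $1$ on the half-edge to which the tail is attached. For degree reasons, all indices at the four-valent vertices must be $1$. Each tree of forks then has one outer index $1$ and all others $0$, and contributes $1$. The class $\lambda_{g-t}$ contributes $\int_{\oM_{1,1}}\lambda_1=1/24$ on each of the $g-t$ tails without a loop. The integral is $2^g\,3^{-k}\,24^{t-g}\neq 0$.
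\end{proof}

\subsection{Curves without separating nodes}
We first construct a class on a chain of rational curves.

\begin{lemma}\label{le:chain}
Let $m\geq 2$, and label the markings of $\oM_{0,2m+3}$ by $p$, $q$, and a set $N$ of size $2m+1$. There is a class $c\in H^{2m}(\oM_{0,2m+3})$ that restricts to zero on $\De_{0,I}$ for all $I\subset N$ with $\#I\geq 2$, and satisfies $\psi_p\psi_q\,c\neq 0$.
\end{lemma}

\begin{proof}
The homology of a genus-zero moduli space is spanned by strata, and all linear relations among them follow from \eqref{eq:WDVV}; see \cite{KM}. It therefore suffices to prescribe values of $c$ on the $m$-dimensional strata that respect these relations.

Give the value $0$ to every stratum contained in some $\De_{0,I}$ with $I\subset N$. Any other $m$-dimensional stratum is a chain from $p$ to $q$ whose vertices carry sets $I_0,\ldots,I_m\subset N$. To it we assign
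\begin{equation}\label{eq:weights}
\prod_{r=0}^m\left(\frac{\partial}{\partial z_r}\right)^{\#I_r-1}P\,\bigg|_{z=0},\qquad\text{where }P=\prod_{r=1}^m(z_{r-1}-z_r).
\end{equation}

We need only check the relations that split a vertex of a chain. Suppose that this vertex carries $K\subset N$ and is split into the vertices $r-1$ and $r$, carrying $I$ and $J$. For distinct $x,y\in K$, summing \eqref{eq:weights} over all splittings with $x\in I$ and $y\in J$ produces the operator $(\partial/\partial z_{r-1}+\partial/\partial z_r)^{\#K-2}$. The sum is therefore zero, because $P$ vanishes when $z_{r-1}=z_r$.

For a half-edge $a$ of the vertex, let $u_a=1$ if $a$ goes to the vertex $r-1$, and $u_a=0$ otherwise. The coefficient of the splitting in the difference of the two sides of \eqref{eq:WDVV} is $(u_a-u_e)(u_b-u_c)$. This is a multilinear polynomial of degree at most two in the variables $u_x$, $x\in K$, which vanishes when they are all $0$ and when they are all $1$. Any such polynomial is a linear combination of the $u_x(1-u_y)$, since all nonconstant multilinear monomials of degree at most two are congruent modulo their span. The previous paragraph now shows that $c$ is well defined. It restricts to zero on each $\De_{0,I}$, because it vanishes on all strata of that divisor.

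On the first vertex of a chain, $\psi_p$ is the sum of the splittings in which a fixed marking $x$ lies in $J$. Hence $\psi_pc$ is given on chains by the rule \eqref{eq:weights}, with $P$ replaced by $\int_0^{z_1}P\,dz_0$. Doing the same at $q$, we find that $\psi_p\psi_q\,c$ is given by the nonzero polynomial
\[-\frac14\,z_1^2z_{m-1}^2\prod_{r=2}^{m-1}(z_{r-1}-z_r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Ga_0$ consist of two rational vertices joined by $g+1$ edges, with $\nu\leq 2$ legs, at most one on each vertex. No degeneration of $\Ga_0$ has a separating edge. If $n=\nu$, its closed stratum is thus a complete subvariety of dimension $2g-4+n$ in our locus. The class $\kappa_1$ is ample, so $\kappa_1^{2g-4+n}$ is nonzero there.

Now let $n\geq 5g+7$. Choose $\nu\in\{1,2\}$ and $m_i\geq 2$ such that
\[n=\nu+\sum_{i=1}^{g+1}(2m_i+1).\]
Form $\Ga$ by inserting a rational vertex with $2m_i+1$ legs into the $i$-th edge of $\Ga_0$. Place the class $c_i$ of Lemma~\ref{le:chain} on this vertex, and set $Q=\xi_{\Ga*}(\prod_ic_i)$. The codimension of $Q$ is
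\[j=\sum_i(m_i+2)=\left\lceil\frac{3g+1+n}{2}\right\rceil.\]
A one-edge degeneration of $\Ga$ has a separating edge only if it splits off a set of legs from an inserted vertex. By Lemma~\ref{le:chain} and the formula for intersections of strata \cite[Appendix]{GP}, the class $Q$ pulls back to zero on every separating divisor.

A curve in the image of $\xi_\Ga$ has only one $\Ga$-structure. Indeed, forget the inserted markings and stabilize. The $i$-th group of them is sent to a node, and the subcurve contracted to that node is the $i$-th inserted vertex. The two remaining subcurves are distinguished by the $\nu\geq 1$ remaining markings. Hence $\xi_\Ga^*\xi_{\Ga*}$ is multiplication by the product of $-\psi'-\psi''$ over the edges of $\Ga$.

Choose strata $\beta_i$ with $\int\psi_p\psi_q\,c_i\beta_i\neq 0$. Let $\beta$ be their product with the point classes on the two vertices of $\Ga_0$. Then $\xi_{\Ga*}\beta$ is a tautological class of dimension $j$, and
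\[\int_{\oMgn}Q\cdot\xi_{\Ga*}\beta=\prod_i\int\psi_p\psi_q\,c_i\beta_i\neq 0.\]
It is therefore nonzero on the locus of curves without separating nodes. Its codimension is $3g-3+n-j=\lfloor(3g-7+n)/2\rfloor$.
\end{proof}

\section{Example}\label{sec:example}

We carry out Lemma~\ref{le:main} for curve classes on $\oM_{1,3}$, where $k=1$ and $2k<g+n-1$. Let $N_i$ be the stratum with two rational vertices joined by two edges, in which the marking $i$ is alone on its vertex. This is a $\star$-stratum, so Theorem~\ref{thm:old} leaves it unchanged.

Let $L$ be the stratum in which a trivalent vertex with a loop is attached to a rational vertex carrying all three markings. Let $M_{xy}$ be the stratum in which a trivalent vertex carrying $x$ and $y$ is attached to a rational vertex with a loop and the third marking. Both have a separating edge.

Contracting an edge of $N_i$ gives a rational vertex with a loop $\{p,q\}$. Relation \eqref{eq:WDVV} for $(p,x,q,y)$ is
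\[N_x+N_y=L+M_{xy},\]
which is \eqref{eq:slide} with its negligible terms written out. Using it three times, as in Claim~\ref{cl:cycle}, gives
\[N_1=\frac12\left(L+M_{12}+M_{13}-M_{23}\right)\in R_1(\oM_{1,3}).\]
As a check, $\psi_1$ has degree $0$ on both sides, and $\psi_2$ has degree $1$ on both sides.

\end{document}
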